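# Cutoff or gradual convergence: small-noise Langevin dynamics in analytic potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study convergence to equilibrium of $dX=-\nabla V(X)\,dt+\sqrt{2\varepsilon}\,dW$ as $\varepsilon\to0$, for real-analytic $V$ in any dimension. We assume no convexity and no normal form at the minima. If $V$ has one critical point, total variation cutoff holds if and only if the Hessian there is nondegenerate. If it is degenerate, or if $V$ is any analytic potential with more than one local minimizer, the mixing time is comparable to the relaxation time and every limit profile is continuous with values in $(0,1)$. Examples show that a single critical point can hide a bottleneck, that degenerate saddles behave differently, and that the dichotomy fails for non-gradient drifts.

## 1. Introduction

### Setting

Throughout, $V\in C^\infty(\mathbb R^d)$ satisfies the following hypothesis.

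**(H)** $V$ is real-analytic near its critical set, $\Delta V\le C(1+|\nabla V|^2)$, and as $|x|\to\infty$ we have $V\to\infty$ and $\liminf|\nabla V|>0$.

Let $P_t$ be the semigroup of
$$dX_t=-\nabla V(X_t)\,dt+\sqrt{2\varepsilon}\,dW_t .$$
It is reversible for $\pi\propto e^{-V/\varepsilon}dx$, with generator $L$ and Dirichlet form $\mathcal E(f)=\varepsilon\int|\nabla f|^2d\pi$. Let $t_{\rm rel}$ be the inverse spectral gap. Fix any compact neighbourhood $K$ of the critical set, and put
$$D_x(t)=\|P_t(x,\cdot)-\pi\|_{TV},\qquad D(t)=\sup_{x\in K}D_x(t),\qquad t_{\rm mix}(\eta)=\inf\{t:D(t)\le\eta\}.$$
*Cutoff* means that $t_{\rm mix}(\eta)/t_{\rm mix}(1-\eta)\to1$ as $\varepsilon\to0$, for all $\eta\in(0,1)$.

### Previous results

Barrera and Jara [BJ1, BJ2] proved cutoff at a nondegenerate minimum, in all dimensions when $V$ is uniformly convex. Barrera, da Costa and Jara [BCJ] treated even convex potentials on the line with $V'(x)\sim cx^{1+\alpha}$ at $0^+$, $\alpha>0$. They showed that convergence is *gradual*: on the time scale $\varepsilon^{-\alpha/(2+\alpha)}$ the distance tends to a continuous profile with values in $(0,1)$. Avelin and Barrera [AB] studied one-dimensional monomials in a truncated $\chi^2$ distance. Degenerate stationary points are raised as an open problem for a multidimensional model in [Jo].

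Salez [Sa] proved that $t_{\rm mix}/t_{\rm rel}\to\infty$ implies cutoff for convex potentials, and Pedrotti and Salez [PS] gave a criterion for general Markov processes. These are sufficient conditions for cutoff and do not bound $t_{\rm mix}$ by $t_{\rm rel}$. Spectral and exit-time estimates are known for Morse potentials [BH], for particular degeneracies [ABM, De], for manifolds of minimizers [GHS], and for two analytic wells joined by a Morse saddle [WZ]. Larsson [La] derived a candidate limit dynamics on an analytic zero set.

### New results

**Theorem A.** *Suppose $V$ has a single critical point. The following are equivalent:*

1. *cutoff holds;*
2. *$t_{\rm mix}(1/4)/t_{\rm rel}\to\infty$;*
3. *the Hessian at the critical point is nondegenerate.*

That (3) implies cutoff is essentially due to [BJ2]. The converse follows from our main theorem.

**Theorem B.** *Suppose that either*

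- *(a) $V$ has more than one local minimizer, isolated or not, its other critical points being arbitrary; or*
- *(b) $V$ has exactly one local minimizer, which is degenerate, and any other critical points are nondegenerate.*

*Then every sequence $\varepsilon\to0$ has a subsequence along which $D(t\,t_{\rm rel})\to D_0(t)$ for all $t>0$. Every such limit is continuous, tends to $0$ at infinity, and satisfies*
$$\tfrac12e^{-t}\le D_0(t)\le 1-e^{-C(1+t^{-2})}.$$
*In particular, there is no cutoff along any sequence.*

We attach an exponent $p$ to $V$. If $V$ has exactly one local minimizer $x_*$ and its other critical points are nondegenerate, let $p$ be the least exponent with $V-V(x_*)\ge c|x-x_*|^p$ near $x_*$. It exists by Section 3. Taylor's formula gives $p=2$ if $x_*$ is nondegenerate and $p\ge4$ otherwise. For all other potentials let $p=\infty$. Set
$$T_\varepsilon=\varepsilon^{2/p-1},\qquad \gamma=2-2/p .$$
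Call $V$ *exceptional* if it has exactly one local minimizer and some other critical point is degenerate.

**Theorem C.** *Let $\eta\in(0,1/2)$. If $V$ is not exceptional, then*
$$t_{\rm mix}(\eta)\asymp t_{\rm rel}+\log(1/\varepsilon).$$
*If $V$ is exceptional this can fail, but $t_{\rm mix}(\eta)\le C_\eta(t_{\rm rel}+1/\varepsilon)$.*

**Theorem D.** *Let $p>2$. Uniformly in $x\in K$, $t\ge2$ and $h\in(0,1]$,*
$$\|P_{(1+h)t}(x,\cdot)-P_t(x,\cdot)\|_{TV}\le C(1+T_\varepsilon/t)\,h^{1/6}+o(1).\tag{1.1}$$
*If moreover $V$ is convex with a single critical point, then for any starting points $x_\varepsilon\in K$ and any $\eta\in(0,1)$, the $\eta$-mixing time from $x_\varepsilon$ is $\asymp T_\varepsilon$, and there is no cutoff from $x_\varepsilon$.*

The limits of these results are as follows. We do not identify $D_0$ or show that it is independent of the subsequence. For non-convex $V$ and an individual starting point, we exclude cutoff only at times $\gtrsim T_\varepsilon$. The theorem of [BCJ] also covers non-analytic potentials on the line.

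### Method

The rescaling argument of [BCJ] cannot work in general: Section 7 gives a sextic polynomial with one critical point and $t_{\rm rel}\gg T_\varepsilon$. We therefore never compute $t_{\rm rel}$.

As in profile methods [LK, GMT], we ask how long the law takes to spread from $\pi$-mass $2^{-k-1}$ to $\pi$-mass $2^{-k}$. There are about $1/\varepsilon$ such scales. We show that, apart from boundedly many, the $j$-th slowest costs at most $CT_\varepsilon j^{-\gamma}$, without locating the slow ones.

The geometric input is resolution of singularities, used for Gibbs integrals in [Wa]. In logarithmic coordinates on a resolution chart, the Gibbs measure splits into convex cells with nearly log-linear density. These cells have good Poincaré constants, and their masses fall into boundedly many clusters.

## 2. Preliminaries

Constants $c,C$ depend only on $V$ and $K$, $\varepsilon$ is small, and $\|\cdot\|$ is the norm of $L^2(\pi)$. Under (H), $V$ grows at least linearly and $LV\le C$. It is standard that the process does not explode and has positive smooth transition densities, that $t_{\rm rel}<\infty$, and that $C_c^\infty$ is dense in $H^1(\pi)$; see [BGL].

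Integration by parts gives $\int f^2(|\nabla V|^2-\varepsilon\Delta V)d\pi=2\varepsilon\int f\nabla f\cdot\nabla V\,d\pi$. Hence, by (H),
$$\int f^2|\nabla V|^2d\pi\le C\varepsilon\|f\|^2+8\varepsilon^2\|\nabla f\|^2.\tag{2.1}$$
For any probability measure, if $f$ vanishes with probability at least $1/2$, then $\int f^2\le2\operatorname{Var}f$. In particular,
$$\pi(f\ne0)\le\tfrac12\quad\Longrightarrow\quad\|f\|^2\le2t_{\rm rel}\,\mathcal E(f).\tag{2.2}$$

**Lemma 1.** *There is $A$ such that, with $n=\lceil A/\varepsilon\rceil$, we have $P_1(x,B)=o(1)$ uniformly over $x\in K$ and sets $B$ with $\pi(B)\le2^{-n}$.*

*Proof.* With probability $1-o(1)$ the path stays in a fixed ball $K'$ up to time $1$. Modify the drift outside $K'$ so that it is bounded. The Girsanov density with respect to $x+\sqrt{2\varepsilon}W$ then has second moment at most $e^{C/\varepsilon}$. On $K'$, the law of $x+\sqrt{2\varepsilon}W_1$ is at most $e^{C/\varepsilon}\pi$. By Cauchy–Schwarz, $P_1(x,B)\le o(1)+e^{C/\varepsilon}\pi(B)^{1/2}$. ∎

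We fix this $n$ from now on.

**Lemma 2.** *If $t_{\rm rel}\ge1$, then $2D(t)\ge e^{-t/t_{\rm rel}}-C\sqrt\varepsilon$ for all $t>0$.*

*Proof.* Take $g$ with $\pi(g)=0$, $\|g\|=1$ and $\mathcal E(g)$ arbitrarily close to $1/t_{\rm rel}$. Since $|\nabla V|\ge c$ off $K$, (2.1) gives $\|g1_{K^c}\|\le C\sqrt\varepsilon$. The operator $P_t-\pi$ is an $L^2$ contraction with a symmetric kernel, whose rows indexed by $K$ have $L^1$ norm at most $2D(t)$. Schur's test and Jensen's inequality for the spectral measure give
$$2D(t)\ge\langle g1_K,(P_t-\pi)(g1_K)\rangle\ge\langle g,P_tg\rangle-C\sqrt\varepsilon\ge e^{-t\mathcal E(g)}-C\sqrt\varepsilon.\qquad∎$$

## 3. Resolution charts and the relaxation time

We use Hironaka's theorem [Hi] in the form of [Wa, Theorem 2.3]. Let $F\not\equiv0$ be analytic near $x_0$, with $F(x_0)=0$. Then there is a proper analytic map $\sigma$ from a manifold to a neighbourhood of $x_0$ which is a diffeomorphism over $\{F\ne0\}$. Around each point over $x_0$ there are coordinates in which $F\circ\sigma$ and $\det\sigma'$ are monomials times *units*, that is, nowhere vanishing analytic functions.

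Write $u^a=\prod_iu_i^{a_i}$.

**Lemma 3.** *Let $V$ and $\psi$ be analytic and nonconstant near $x_0$. There are finitely many maps $\phi$, called charts, analytic near $[0,1]^d$ and injective on $(0,1]^d$, with the following properties.*

- *The sets $\phi((0,\frac12)^d)$ cover a neighbourhood of $x_0$ up to a null set.*
- *$V\circ\phi=V(x_0)+\kappa u^a$ and $|\det\phi'|\asymp u^{b-1}$, where $\kappa\ne0$ is a constant, $a\neq0$, and all $b_i\ge1$.*
- *$\psi\circ\phi$ and each component of $\phi-x_0$ are monomials times units.*

*Proof.* Apply the theorem to the product of $V-V(x_0)$, $\psi$ and the components of $x-x_0$. Any analytic factor of a monomial is locally a monomial times a unit. Over $x_0$ the function $V-V(x_0)$ vanishes, so its unit can be absorbed, up to sign, into one coordinate. Rescale so that each coordinate patch contains $[-1,1]^d$. By properness, finitely many cubes $(-\frac12,\frac12)^d$ cover the preimage of a neighbourhood of $x_0$. Finally, split each cube into orthants. ∎

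The lemma applies at every critical point. Indeed, the interior of the critical set is closed by analyticity, so it is empty.

Suppose $p<\infty$, and normalize $x_*=0$, $V(0)=0$. Take $\psi=|x|^2$, so that $\psi\circ\phi\asymp u^m$. Since $V$ and $\psi$ have the same zeros, $m_i>0$ exactly when $a_i>0$. Thus the least exponent $p$ exists, and
$$2/p=\min_\phi\ \min_{i:\,a_i>0}m_i/a_i.\tag{3.1}$$

**Lemma 4.** *In cases (a) and (b) of Theorem B, $t_{\rm rel}\ge cT_\varepsilon$.*

*Proof.* Let $x_1$ be a local minimizer. In case (b), take $x_1=0$ and $\psi=|x|^2$. In case (a), take $\psi=\varrho^2-|x-x_1|^2$, with $\varrho$ so small that $V$ is analytic and at least $V(x_1)$ near $\{\psi\ge0\}$. Put
$$M_k=\int\psi_+^k\,e^{-(V-V(x_1))/\varepsilon}dx .$$
Cover the compact set $\{\psi\ge0,\ V=V(x_1)\}$ using Lemma 3, and keep the charts on which $\psi\circ\phi\ge0$. On these $\kappa>0$ and $\psi\circ\phi\asymp u^m$. The rest of the integral is exponentially small.

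Under the probability measure proportional to $u^{km+b-1}du$, the variable $-\log u^a$ is a sum of independent exponential variables with rates $(b_i+km_i)/a_i$. So a chart contributes $\asymp\varepsilon^{\lambda}\log^{q-1}(1/\varepsilon)$, where $\lambda$ is the least rate and $q$ is its multiplicity. For large $k$, the set of pairs $(\phi,i)$ with the least rate overall does not depend on $k$, and these pairs minimize $m_i/a_i$. Hence for every large fixed $k$,
$$M_{k+1}\asymp\varepsilon^\theta M_k,\qquad\theta=\min m_i/a_i.\tag{3.2}$$

*Case (a).* Integrating near $x_1$ gives $M_k\ge c_k\varepsilon^{d/2}$ for all $k$, which forces $\theta=0$. For large $k$, the function $f=\psi_+^k$ therefore satisfies $\|\nabla f\|\le C\|f\|$. Do this at two local minimizers, with disjoint balls. One ball has $\pi$-mass at most $1/2$, so (2.2) gives $t_{\rm rel}\ge c/\varepsilon$.

*Case (b).* Here $\theta=2/p$. For a small fixed $\tau>0$, the map $u\mapsto\tau u$ at least halves $|\phi|$, decreases $V\circ\phi$, and multiplies $u^{b-1}du$ by a constant. Hence $\pi(|x|\le s/2)\ge c\,\pi(|x|\le s)$ for all small $s$.

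Let $s$ be the median of $|x|$ under $\pi$, which tends to $0$. Then $cs^2\le\operatorname{Var}_\pi|x|\le\varepsilon t_{\rm rel}$. Apply (2.2) to $f=(|x|^k-s^k)_+$ and use $|x|^{2k}\le4f^2+4s^2|x|^{2k-2}$. This gives $M_k\le C_k\,\varepsilon t_{\rm rel}M_{k-1}$, and (3.2) concludes. ∎

## 4. Few mass scales are slow

Let $\mathcal F_k=\{f\in H^1(\pi):0\le f\le1,\ \pi(f>0)\le2^{-k}\}$.

**Proposition 5.** *There is $j_0\ge2$ such that for every small $\varepsilon$ there is a permutation $k\mapsto j_k$ of $\{1,\dots,n\}$ with*
$$\|f\|^2\le CT_\varepsilon\,j_k^{-\gamma}\,\mathcal E(f)+j_k^{-2}\,2^{-k}\qquad\text{whenever }f\in\mathcal F_k\text{ and }j_k\ge j_0.\tag{4.1}$$

It follows from a covering lemma.

**Lemma 6.** *There is $J_0\ge2$ with the following property. Let $J\in[J_0,1/\varepsilon]$ be an integer and $r=(J\varepsilon)^{1/p}/J$. There is a family of at most $CJ^{d+1}$ sets $S$ of positive measure, called cells, such that:*

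1. *each point lies in at most $C$ cells;*
2. *each $\pi(\cdot\,|S)$ satisfies the Poincaré inequality $\operatorname{Var}f\le Cr^2\int|\nabla f|^2$;*
3. *the numbers $\log\pi(S)$ lie in a union of at most $C$ intervals of length $CJ$;*
4. *$\|f\|^2\le C_1\sum_S\int_Sf^2d\pi+Cr^2\|\nabla f\|^2$ for all $f\in H^1(\pi)$.*

*Proof.* By density, it suffices to consider $f\in C_c^\infty$.

**Step 1: the cells.** If $p<\infty$, apply Lemma 3 at $x_0=x_*$. If $p=\infty$, apply it at finitely many points $x_0$ so as to cover the critical set. Let $U$ be the open set covered. Outside $U$ there are finitely many critical points $x_l$, all nondegenerate.

In each chart $|\phi-x_0|\le Cu^{a/p}$. So each component of $\phi-x_0$ has the form $u^{a/p}u^s$ times a unit, with real exponents $s_i\ge0$. In particular
$$|u_i\partial_i\phi|\le Cu^{a/p}.\tag{4.2}$$
Fix $\delta\in(0,1]$ no larger than any nonzero $s_i$, and no larger than $1/p$ if $p<\infty$. Define
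$$y=|\kappa|u^a/\varepsilon,\qquad z_0=(y/J)^\delta,\qquad z_i=u_i^\delta\quad(1\le i\le d).$$
By the choice of $\delta$, on $\{y\le J\}$ we have
$$\phi-x_0=(J\varepsilon)^{1/p}\,\Psi(z),\tag{4.3}$$
where $\Psi$ is Lipschitz on $[0,1]^{d+1}$ and independent of $J$ and $\varepsilon$.

Pass to the coordinates $\xi_i=-\log u_i$. Then $u^{b-1}du$ becomes $\nu=e^{-b\cdot\xi}d\xi$. Each $\ell_i=-\log z_i$ is affine in $\xi$, and its linear part has nonnegative coefficients independent of $J$ and $\varepsilon$. For $\alpha\in\{1,\dots,J\}^{d+1}$, define the convex polyhedra
$$Q_\alpha=\Big\{\xi:\tfrac{\alpha_i-1}J\le z_i\le\tfrac{\alpha_i}J\ \ \forall i\Big\},\qquad Q^*_\alpha=\Big\{\xi:e^{-1/J}\tfrac{\alpha_i-1}J\le z_i\le\tfrac{\alpha_i}J\ \ \forall i\Big\}.$$
The $Q_\alpha$ cover $\{y\le J\}$. On $Q^*_\alpha$ each $z_i$ varies by at most $2/J$, so $y=Jz_0^{1/\delta}$ varies by at most $2/\delta$. Since the coefficients are nonnegative,
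$$Q_\alpha+[0,c/J]^d\subset Q^*_\alpha.\tag{4.4}$$
The cells are the images in $\mathbb R^d$ of those $Q^*_\alpha$ with $Q_\alpha\ne\emptyset$.

We add further cells at the points $x_l$. Cut the cube of side $2\sqrt{J\varepsilon}$ centred at $x_l$ into $J^d$ cubes of side $2\sqrt{\varepsilon/J}\le2r$. On the large cube $|\nabla V|\le C\sqrt{J\varepsilon}$. So $V/\varepsilon$ varies by $O(J)$ on it, and by $O(1)$ on each small cube. This gives (2) and (3) for the small cubes. Property (1) is clear for the whole family.

**Step 2: property (2).** Let $Q$ be a convex body. If $\xi,\xi'$ lie on a chord of $Q$ with endpoints $\zeta,\zeta'$, in the order $\zeta,\xi,\xi',\zeta'$, put
$$d_Q(\xi,\xi')=\frac{|\xi-\xi'|\,|\zeta-\zeta'|}{|\zeta-\xi|\,|\xi'-\zeta'|}\ \ge\ \frac{|\xi-\xi'|}{|\zeta-\xi|}.$$
Lovász and Vempala [LV, Theorem 2.5] proved that, for a log-concave probability measure $\bar\nu$ on $Q$ and a measurable partition $Q=B_1\cup B_2\cup B_3$,
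$$\bar\nu(B_3)\ge d_Q(B_1,B_2)\,\bar\nu(B_1)\,\bar\nu(B_2).$$

Let $Q$ be $Q^*_\alpha$ intersected with a large box. Fix $i$, let $\underline\ell=\min_Q\ell_i$, and suppose $\ell_i(\xi)\le\ell_i(\xi')$. As $\ell_i$ is affine, $\ell_i(\xi')-\ell_i(\xi)\le(\ell_i(\xi)-\underline\ell)\,d_Q(\xi,\xi')$. Therefore
$$|z_i(\xi)-z_i(\xi')|\le e^{-\ell_i(\xi)}(\ell_i(\xi)-\underline\ell)\,d_Q\le\big(e^{-\underline\ell}-e^{-\ell_i(\xi)}\big)d_Q\le\tfrac2J\,d_Q .$$
By (4.3), the images of $\xi$ and $\xi'$ in $\mathbb R^d$ are at distance at most $Cr\,d_Q(\xi,\xi')$.

Let $\mu$ be the image of the normalized restriction of $\nu$ to $Q_\alpha^*$. Letting the box grow, we obtain, for every Borel set $B$ with $h$-neighbourhood $B^h$,
$$\mu(B^h\setminus B)\ge\frac h{Cr}\,\mu(B)\,(1-\mu(B^h)).$$
By Cheeger's inequality, $\mu$ has Poincaré constant at most $Cr^2$. Since $y$ has bounded oscillation on the cell, $\pi(\cdot\,|S)\asymp\mu$. This proves (2).

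**Step 3: property (3).** Call $\{i:\alpha_i=1\}$ the *type* of $\alpha$. Let $\alpha,\alpha'$ be of the same type, in the same chart, with $Q_{\alpha'}\ne\emptyset$.

For $i$ in the type, $Q^*_\alpha$ and $Q_{\alpha'}$ impose the same constraint $\ell_i\ge\log J$. For the other $i$, both confine $\ell_i$ to subintervals of $[0,1+\log J]$. So any $\xi\in Q_\alpha^*$ violates the constraints of $Q_{\alpha'}$ by at most $1+\log J$.

Hoffman's lemma [Ho] states that the distance to a nonempty polyhedron is at most a constant times the largest violation, where the constant depends only on the linear parts of the constraints. Thus $\operatorname{dist}(\xi,Q_{\alpha'})\le C\log J$. By (4.4), the ball $B(\xi,R)$ with $R=C\log J$ meets $Q^*_{\alpha'}$ in volume at least $(c/J)^d$. Fubini's theorem gives
$$(c/J)^d\,\nu(Q^*_\alpha)\le\int_{Q^*_\alpha}\int_{Q^*_{\alpha'}}1_{|\xi-\xi'|\le R}\,e^{-b\cdot\xi}\,d\xi'\,d\xi\le CR^de^{|b|R}\,\nu(Q^*_{\alpha'}).$$
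So $\log\nu(Q^*_\alpha)$ varies by $O(\log J)$ within a type. The Gibbs factor $e^{\mp y}$ lies in $[e^{-J},e^J]$. There are boundedly many charts and types, so (3) follows.

**Step 4: property (4).** In a chart, choose $i$ with $a_i>0$. Let $\chi:[0,1]^d\to[0,1]$ be smooth, equal to $1$ on $[0,\frac12]^d$ and to $0$ on $\{u_i=1\}$. Put $F=f\circ\phi$ and $d\mathsf m=e^{-\kappa u^a/\varepsilon}u^{b-1}du$. There are no boundary terms in
$$\int_{(0,1)^d}\partial_i\Big(\frac{u_i\,\chi F^2}{J+y}\,e^{-\kappa u^a/\varepsilon}u^{b-1}\Big)du=0 .$$
Expand, using $u_i\partial_iy=a_iy$, and isolate the derivative of the exponential. For either sign of $\kappa$ we get
$$\int\chi F^2\frac y{J+y}\,d\mathsf m\le\frac CJ\int F^2d\mathsf m+2\int|F|\,\frac{|u_i\partial_iF|}{J+y}\,d\mathsf m .$$
By (4.2), $|u_i\partial_iF|\le C(\varepsilon y)^{1/p}|\nabla f|\circ\phi$. Also $(\varepsilon y)^{1/p}/(J+y)\le r$. The part of $U$ not covered by cells lies in the images of the sets $(0,\frac12)^d\cap\{y\ge J\}$. Its contribution to $\|f\|^2$ is therefore at most $CJ^{-1}\|f\|^2+Cr\|f\|\,\|\nabla f\|$.

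Outside $U$ and the cells we have $|\nabla V|^2\ge cJ\varepsilon$. By (2.1), this region contributes at most $CJ^{-1}\|f\|^2+C(\varepsilon/J)\|\nabla f\|^2$, and $\varepsilon/J\le r^2$. Add the contributions, apply Young's inequality, and take $J_0$ large to absorb the multiples of $\|f\|^2$. ∎

*Proof of Proposition 5.* Fix $J$ as in Lemma 6, and let $N$ be the number of cells. Let $E_J$ be the set of $k$ for which some cell has mass in $[\,2^{-k-J}/(C_1N),\,2^{1-k}]$. By property (3), $|E_J|\le C_2J$.

Let $k\notin E_J$ and $f\in\mathcal F_k$. Cells lighter than this interval contribute at most $2^{-k-J}$ to the right side of (4). On a heavier cell, $f$ vanishes on at least half the mass, so $\int_Sf^2d\pi\le Cr^2\int_S|\nabla f|^2d\pi$. Since $r^2/\varepsilon=T_\varepsilon J^{-\gamma}$, properties (1) and (4) give
$$\|f\|^2\le CT_\varepsilon J^{-\gamma}\mathcal E(f)+2^{-J}2^{-k}.\tag{4.5}$$

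Let $J(k)$ be the largest integer $J\in[J_0,1/\varepsilon]$ with $k\notin E_J$, or $0$ if there is none. List $1,\dots,n$ in order of nondecreasing $J(k)$, and let $j_k$ be the position of $k$.

If $J\in[J_0,1/\varepsilon]$ and $J(k)<J$, then $k$ and all its predecessors lie in $E_J$, so $j_k\le C_2J$. Take $J=\lfloor cj_k\rfloor$ with $c<\min(1/C_2,1/(A+1))$. Once $j_k$ exceeds a constant $j_0$, this $J$ lies in $[J_0,1/\varepsilon]$ and $2^{-J}\le j_k^{-2}$. Hence $J(k)\ge J$, and (4.5) applied with $J(k)$ gives (4.1). ∎

## 5. Mixing and regularity in time

Fix $x\in K$. Let $\rho_0$ be the minimum of $2^n$ and the density of $P_1(x,\cdot)$ with respect to $\pi$, and let $\rho_s=P_s\rho_0$. Then $\rho_s\pi\le P_{1+s}(x,\cdot)$, and $\pi(\rho_s)=1-o(1)$ by Lemma 1.

Choose a smooth $\omega\ge0$ supported in $[2,8]$ with $\sum_{k\in\mathbb Z}\omega(2^{-k}v)=1$ for $v>0$, and let $\beta(v)=\int_0^v\omega$. With $v_k=2^{-k}\rho_s$, put
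$$g_k(s)=\beta(v_k),\qquad e_k(s)=\varepsilon\int_{\{1\le v_k\le8\}}|\nabla v_k|^2d\pi .$$
Then $\rho_s=\sum_{k\le n}2^kg_k(s)$, with $0\le g_k\le6$ and $\pi(g_k>0)\le2^{-k-1}$.

Take a smooth convex $\Phi$ on $[0,\infty)$ with $0\le\Phi(v)\le Cv$ and $\Phi''\ge1$ on $[1,8]$. Then $\frac d{ds}\int\Phi(v_k)d\pi\le-e_k(s)$, so
$$\int_0^\infty e_k(s)\,ds\le C2^{-k}.\tag{5.1}$$

For $1\le k\le n$, the function $f_k=\min((v_k-1)_+,1)$ lies in $\mathcal F_k$. It satisfies $g_k\le6f_k^2$ and $\mathcal E(f_k)\le e_k$. By (2.2), (4.1) and (5.1),
$$\frac1t\int_0^t\|2^kg_k(s)\|_1\,ds\le\begin{cases}Ct_{\rm rel}/t&\text{always,}\\ C(T_\varepsilon/t)\,j_k^{-\gamma}+6j_k^{-2}&\text{if }j_k\ge j_0.\end{cases}\tag{5.2}$$

**Proposition 7.** *For every $\eta\in(0,1)$, $\ t_{\rm mix}(\eta)\le C_\eta\big(t_{\rm rel}+T_\varepsilon+\log(1/\varepsilon)\big)$.*

*Proof.* Let $N\ge j_0$. Sum (5.2) over $1\le k\le n$, using the first bound when $j_k\le N$. Either $\gamma\ge3/2$, or $\gamma=T_\varepsilon=1$. So the sum is at most
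$$\frac Ct\big(Nt_{\rm rel}+T_\varepsilon+\log(1/\varepsilon)\big)+\frac CN .$$
Choose $N$ large, and then $t$ of the stated order, so that this is at most $\eta/4$. The function $g=\sum_{k\le0}2^kg_k(s)$ is at most $12$, and for some $s\le t$ it has $\pi(g)\ge1-\eta/2$. Since $g\pi\le P_{1+s}(x,\cdot)$, the spectral gap gives $D_x(1+s+s')\le\eta/2+6e^{-s'/t_{\rm rel}}$. ∎

*Proof of (1.1).* For bounded $\varphi\in H^1(\pi)$,
$$\Big|\frac d{ds}\int g_k(s)\varphi\,d\pi\Big|=|\mathcal E(v_k,\omega(v_k)\varphi)|\le e_k(s)^{1/2}\mathcal E(\varphi)^{1/2}+Ce_k(s)\|\varphi\|_\infty .$$
Let $\tau>0$ and $\varphi_{k,s}=g_k(s+\tau)-g_k(s)$. Then $\mathcal E(\varphi_{k,s})\le2e_k(s)+2e_k(s+\tau)$. Use $\varphi_{k,s}$ as the test function and integrate over $[s,s+\tau]$:
$$\|\varphi_{k,s}\|^2\le C\int_s^{s+\tau}\big(e_k(s')+e_k(s)+e_k(s+\tau)\big)\,ds'.$$
The support of $\varphi_{k,s}$ has mass at most $\min(1,2^{-k})$. By Cauchy–Schwarz and (5.1),
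$$\int_0^\infty\|2^k\varphi_{k,s}\|_1^2\,ds\le C\tau\min(2^k,1).\tag{5.3}$$

Let $\tau\le2t$. Use (5.3) when $k\le0$ or $j_k\le N$, and use (5.2) on $[0,3t]$ for the other $k$. Since $\|\rho_{s+\tau}-\rho_s\|_1$ is nonincreasing in $s$ and $\gamma\ge3/2$,
$$\|\rho_{t+\tau}-\rho_t\|_1\le\frac1t\int_0^t\sum_k\|2^k\varphi_{k,s}\|_1\,ds\le CN\sqrt{\tau/t}+C(1+T_\varepsilon/t)N^{-1/2}.$$
The choice $N=j_0\lceil(t/\tau)^{1/3}\rceil$ gives the bound $C(1+T_\varepsilon/t)(\tau/t)^{1/6}$. Applying it with $(t-1,ht)$ in place of $(t,\tau)$ proves (1.1). ∎

## 6. Proofs of the theorems

The next proof combines Moser's logarithmic test function with a maximal inequality, used as in [BHP].

**Proposition 8.** *In cases (a) and (b), for each $t>0$ and all small $\varepsilon$, $\ D(t\,t_{\rm rel})\le1-e^{-C(1+t^{-2})}$.*

*Proof.* By Lemma 4, (2.2) and (4.1), for every $k\le n$,
$$f\in\mathcal F_k,\quad\|f\|^2\ge2^{-k-1}\quad\Longrightarrow\quad2^{-k}\le Ct_{\rm rel}\,j_k^{-3/2}\,\mathcal E(f).\tag{6.1}$$

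We have $1-D_x(s)=\inf_B\{\pi(B)+P_s(x,B^c)\}$. So it suffices to bound $P_s(x,B^c)$ from below when $\pi(B)\le c_0$, for a small absolute constant $c_0$. Stein's maximal inequality for symmetric Markov semigroups [St, Ch. III] states that $\|\sup_{s>0}|P_sg|\,\|\le C_0\|g\|$ with $C_0$ absolute. Hence, for small $c_0$, the set $G=\{\sup_sP_s1_B\le1/2\}$ has $\pi(G)\ge3/4$.

Let $\Lambda\ge1$ and $\lambda=\Lambda/t_{\rm rel}$. Let $\tau$ be an independent exponential time of rate $\lambda$, and put $w(y)=\mathbb P_y(X_\tau\in G)\in(0,1]$. The resolvent equation gives
$$\mathcal E(w,\varphi)\ge-\lambda\int w\varphi\,d\pi\qquad\text{for all }\varphi\ge0\text{ in }H^1(\pi).\tag{6.2}$$
Choose quantiles $q_1\ge q_2\ge\dots>0$ with $\pi(w<q_k)\le2^{-k}\le\pi(w\le q_k)$. Since $\pi(w)\ge3/4$, we have $q_1\ge1/2$.

Suppose $\delta_k=\log(q_k/q_{k+1})>0$. Let $\bar w$ be $w$ clipped to $[q_{k+1},q_k]$. Then (6.1) applies to $f=\delta_k^{-1}\log(q_k/\bar w)$. Taking $\varphi=1/\bar w-1/q_k$ in (6.2) gives
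$$\delta_k^2\,\mathcal E(f)\le\lambda\int(1-\bar w/q_k)\,d\pi\le\lambda2^{-k}\min(1,\delta_k).$$
Therefore $\delta_k\le C\min(\Lambda j_k^{-3/2},\Lambda^{1/2}j_k^{-3/4})$, and $\sum_{k\le n}\delta_k\le C\Lambda^{2/3}$.

It follows that $w\ge\frac12e^{-C\Lambda^{2/3}}$ outside a set of mass at most $2^{-n}$. By Lemma 1, $\mathbb P_x(X_{1+\tau}\in G)\ge\frac14e^{-C\Lambda^{2/3}}$ for $x\in K$. Also $\mathbb P(1+\tau\ge t\,t_{\rm rel})\le e^{-\Lambda t/2}$ for small $\varepsilon$. By the Markov property and the definition of $G$,
$$P_{t\,t_{\rm rel}}(x,B^c)\ge\tfrac12\Big(\tfrac14e^{-C\Lambda^{2/3}}-e^{-\Lambda t/2}\Big).$$
Take $\Lambda=C'(1+t^{-3})$ with $C'$ large. ∎

For completeness, we treat a nondegenerate minimum without the global convexity assumed in [BJ2].

**Lemma 9.** *Let $p=2$, and let $\lambda$ be the least eigenvalue of $H=\nabla^2V(x_*)$. For every $\eta\in(0,1)$, $\ t_{\rm mix}(\eta)\ge(1+o(1))\log(1/\varepsilon)/(2\lambda)$, with equality if $x_*$ is the only critical point.*

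*Proof.* Let $x_*=0$, fix a small $\theta>0$, and choose a ball $B\subset K$ about $0$ on which $\|\nabla^2V-H\|_{\rm op}\le\theta$. Start $X$ in $\frac12B$, and let $Y$ be a stationary copy driven by the same noise. Then $|Y_t|=O_{\mathbb P}(\sqrt\varepsilon)$.

On $B$ we have $L|x|^2\le2d\varepsilon$. By Doob's inequality, both processes stay in $B$ up to time $\log^2(1/\varepsilon)$ with probability $1-o(1)$. Meanwhile $Z=X-Y$ solves $\dot Z=-H_tZ$, with $\|H_t-H\|_{\rm op}\le\theta$.

For the lower bound, let $X_0$ be a $\lambda$-eigenvector. Write $Z=Z'+Z''$ along the $\lambda$-eigenspace and its orthogonal complement. For small $\theta$ the cone $|Z''|\le|Z'|$ is forward invariant, and in it $|Z'_t|\ge ce^{-(\lambda+2\theta)t}$. Thus $|X_t|\gg\sqrt\varepsilon$ at $t=(1-\theta)\log(1/\varepsilon)/(2\lambda+4\theta)$, and $D(t)\to1$.

If $0$ is the only critical point, then $X$ reaches $\frac12B$ from $K$ in bounded time, with probability $1-o(1)$. After that $|Z_t|\le Ce^{-(\lambda-\theta)t}$. For $x,y\in B$, Girsanov's theorem applied to the path $X_s+(1-s)(y-x)$ gives $\|P_1(x,\cdot)-P_1(y,\cdot)\|_{TV}\le C|x-y|/\sqrt\varepsilon+o(1)$. Hence $D(t)\to0$ at $t=(1+\theta)\log(1/\varepsilon)/(2\lambda-2\theta)$. Let $\theta\to0$. ∎

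**Proof of Theorem B.** The function $D$ is monotone, so subsequential limits exist by Helly's theorem. Lemma 4 gives $T_\varepsilon\le Ct_{\rm rel}$, and here $T_\varepsilon\ge\varepsilon^{-1/2}$. Continuity of $D_0$ follows from (1.1), and $D_0(\infty)=0$ from Proposition 7. The two bounds are Lemma 2 and Proposition 8. ∎

**Proof of Theorem C.** A non-exceptional potential satisfies (a), (b) or $p=2$. The upper bounds follow from Proposition 7 and Lemma 4. The lower bound follows from Lemmas 2, 4 and 9. Example 2 below shows the failure for an exceptional potential. ∎

**Proof of Theorem A.** If the Hessian is degenerate, Theorem B excludes (1) and (2). If it is nondegenerate, Lemma 9 gives (1) and $t_{\rm mix}\to\infty$. Whenever $t_{\rm rel}\ge1$, Lemma 2 then gives $t_{\rm mix}(1/4)\sim t_{\rm mix}(\eta)\ge t_{\rm rel}\log\frac1{3\eta}$ for every small $\eta$. This proves (2). ∎

**Proof of Theorem D.** It remains to treat convex $V$. Let $\Sigma$ be the covariance matrix of $\pi$. By (3.2) and log-convexity of moments,
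$$\operatorname{tr}\Sigma\le M_1/M_0\le M_{k+1}/M_k\le C\varepsilon^{2/p}.$$
A log-concave measure has Poincaré constant at most $C\operatorname{tr}\Sigma$ [Bo]. Together with Lemma 4, this gives $t_{\rm rel}\asymp T_\varepsilon$ and $\operatorname{tr}\Sigma\asymp\varepsilon^{2/p}$. Proposition 7 now gives the upper bound on mixing times.

Some coordinate has variance at least $c\varepsilon^{2/p}$ under $\pi$. Its law is log-concave, so its density is at most $C\varepsilon^{-1/p}$. By the local Poincaré inequality for convex potentials [BGL, §4.7], the same coordinate of $X_s$ has variance at most $2\varepsilon s$. Chebyshev's inequality on an interval of length $t^{1/3}\varepsilon^{1/p}$ gives $D_x(tT_\varepsilon)\ge1-Ct^{1/3}$. So all mixing times are $\asymp T_\varepsilon$, and (1.1) excludes cutoff. ∎

## 7. Three examples

### Example 1: a bottleneck with one critical point

For $d\ge5$ and $(s,y)\in\mathbb R\times\mathbb R^{d-1}$, let
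$$V=(|y|^2-s^2)^2+s^6 .$$
Since $x\cdot\nabla V\ge4V$, the origin is the only critical point. Since also $V\ge c|x|^4$ at infinity, (H) holds. Here $p=6$ and $T_\varepsilon=\varepsilon^{-2/3}$.

Integrating in $|y|^2$ shows that the density of $s$ under $\pi$ is comparable to a multiple of $e^{-s^6/\varepsilon}(|s|+\varepsilon^{1/4})^{d-3}$. Hence $\pi(|s|\le\varepsilon^{1/4})\asymp\varepsilon^{(d-2)/12}$. Testing with $\varepsilon^{-1/4}s$ clipped to $[-1,1]$ gives
$$t_{\rm rel}\ge c\,\varepsilon^{-(d+4)/12}\gg T_\varepsilon .$$

### Example 2: a degenerate saddle with $t_{\rm mix}\gg t_{\rm rel}+\log(1/\varepsilon)$

On $\mathbb R^2$ let
$$V_0(s,y)=s^5+s^2y^2-y^3,\qquad \mathbf e=(1,-1)/\sqrt2,\qquad V_1(x)=|x+\mathbf e|^2-1 .$$
For $|s|\le1/2$ we have $\sqrt2\,\partial_{\mathbf e}V_0\ge s^4+y^2$. Let $\chi(x)=\chi_1(x\cdot\mathbf e)\chi_1(x\cdot\mathbf e^\perp)$, where $\chi_1$ is smooth, even and unimodal, equals $1$ on $[-\varrho,\varrho]$, and is supported in $[-2\varrho,2\varrho]$. Put $V=\chi V_0+(1-\chi)V_1$.

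For small $\varrho$ we have $(V_0-V_1)\partial_{\mathbf e}\chi\ge0$, so $\partial_{\mathbf e}V>0$ on $\operatorname{supp}\chi\setminus\{0\}$. The only critical points are therefore the nondegenerate minimum $-\mathbf e$ and the saddle $0$.

*Relaxation.* For $f$ supported in $\{\chi=1\}$ and $\zeta=2+\tanh(\varepsilon^{-1/3}y)$,
$$\int f^2\big(\varepsilon^{-1}\zeta\,\partial_{\mathbf e}V-\partial_{\mathbf e}\zeta\big)d\pi=2\int\zeta f\,\partial_{\mathbf e}f\,d\pi .$$
The bracket is at least $c\varepsilon^{-1/3}$, so $\|f\|\le C\varepsilon^{1/3}\|\nabla f\|$. For general $f$, a cutoff function shows that a fixed neighbourhood of $0$ contributes at most $C\varepsilon^{2/3}(\|f\|^2+\|\nabla f\|^2)$ to $\|f\|^2$. If $f$ has mean zero on a small ball about $-\mathbf e$, that ball contributes at most $C\mathcal E(f)$, by uniform convexity. The rest is controlled by (2.1). Hence $t_{\rm rel}\le C\varepsilon^{-1/3}$.

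*Mixing.* Let $\sigma=\varepsilon^{1/7}$, and start at the centre of the box $\{|s-\sigma|\le\sigma/2,\ |y|\le\sigma^2/12\}$, whose $\pi$-mass tends to $0$. In the box, $y\,\partial_yV\ge\sigma^2y^2/4$, so $L\exp(\sigma^2y^2/(16\varepsilon))\le1$. Exit in the $y$ direction before time $t$ thus has probability at most $(1+t)e^{-c\varepsilon^{-1/7}}$.

In the box we also have $|\partial_sV|\le C\sigma^4$. Up to time $c\sigma^{-3}$, the drift moves $s$ by at most $\sigma/4$ and the noise moves it by $O_{\mathbb P}(\sigma^2)$. Hence $t_{\rm mix}(\eta)\ge c\varepsilon^{-3/7}\gg\varepsilon^{-1/3}$.

### Example 3: cutoff at a degenerate attractor without gradient structure

Consider the drift $-(xy^2+x^5,\ y^3)$ on $\mathbb R^2$, with the same noise. The origin is a global attractor with zero Jacobian. A unique invariant law exists, since $x^2+y^2$ is a Lyapunov function. Measuring space in units $\varepsilon^{1/4}$ and time in units $\varepsilon^{-1/2}$ gives
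$$dx=-(xy^2+\varepsilon^{1/2}x^5)\,dt+\sqrt2\,dW,\qquad dy=-y^3dt+\sqrt2\,dW'.$$
The process $y$ is uniformly ergodic and does not depend on $\varepsilon$. Let $m$ be the stationary mean of $y^2$. We claim that there is cutoff at $t_*=\log(1/\varepsilon)/(8m)$. Fix $\theta\in(0,1)$.

*Upper bound.* Couple the process with a stationary copy. Make the $y$ coordinates meet in time $O_{\mathbb P}(1)$, and then use the same noise. The distance $z$ between the $x$ coordinates satisfies $\dot z\le-y^2z-c\varepsilon^{1/2}z^5$. So $z\le C\varepsilon^{-1/8}$ one time unit later, and $z=o_{\mathbb P}(1)$ at time $(1+\theta)t_*$ by the ergodic theorem. The drift is monotone in $x$, so reflection coupling closes this gap in unit time with probability $1-o(1)$.

*Lower bound.* From the origin, $\mathbb E\,x_t^2\le2t$. By the upper bound, $|x|\le t_*$ with invariant probability $1-o(1)$.

Now start from $(c\varepsilon^{-1/4},0)$ and put $v=x-\sqrt2W$. With high probability $|W|\le t_*$ on $[0,t_*]$. As long as $v\ge t_*^2$, we then have
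$$\tfrac d{dt}v^{-4}\le(4+o(1))\,(y^2v^{-4}+\varepsilon^{1/2}).$$
By Gronwall's lemma and the ergodic theorem, $v^{-4}\le\varepsilon^{\theta/2+o(1)}$ up to time $(1-\theta)t_*$. At that time $x\gg t_*$, so the distance to equilibrium tends to $1$.

In the original units, cutoff occurs at time $\varepsilon^{-1/2}\log(1/\varepsilon)/(8m)$. So "cutoff if and only if the attractor is hyperbolic" holds for analytic gradient fields and fails for general polynomial fields.

## References

- [AB] B. Avelin, G. Barrera, *$\chi^2$-cut-off phenomenon for Galerkin projections of Fokker–Planck equations with monomial potentials*, arXiv:2603.29473.
- [ABM] M. Assal, J.-F. Bony, L. Michel, *Metastable diffusions with degenerate drifts*, arXiv:2202.02208.
- [BCJ] G. Barrera, C. da Costa, M. Jara, *Gradual convergence for Langevin dynamics on a degenerate potential*, arXiv:2209.11026.
- [BGL] D. Bakry, I. Gentil, M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.
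- [BH] A. Bovier, F. den Hollander, *Metastability: A Potential-Theoretic Approach*, Springer, 2015.
- [BHP] R. Basu, J. Hermon, Y. Peres, *Characterization of cutoff for reversible Markov chains*, Ann. Probab. 45 (2017).
- [BJ1] G. Barrera, M. Jara, *Abrupt convergence for stochastic small perturbations of one dimensional dynamical systems*, J. Stat. Phys. 163 (2016).
- [BJ2] G. Barrera, M. Jara, *Thermalisation for small random perturbations of dynamical systems*, Ann. Appl. Probab. 30 (2020).
- [Bo] S. Bobkov, *Isoperimetric and analytic inequalities for log-concave probability measures*, Ann. Probab. 27 (1999).
- [De] L. Delande, *Sharp spectral gap for some degenerate Witten Laplacians*, arXiv:2410.21899.
- [GHS] Y. Gong, N. He, Z. Shen, *Poincaré inequality for local log-Polyak–Łojasiewicz measures*, arXiv:2501.00429.
- [GMT] S. Goel, R. Montenegro, P. Tetali, *Mixing time bounds via the spectral profile*, Electron. J. Probab. 11 (2006).
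- [Hi] H. Hironaka, *Resolution of singularities of an algebraic variety over a field of characteristic zero*, Ann. of Math. 79 (1964).
- [Ho] A. J. Hoffman, *On approximate solutions of systems of linear inequalities*, J. Res. Nat. Bur. Standards 49 (1952).
- [Jo] J. Jonasson, *The mixing time of mean-field Gibbs–Ornstein–Uhlenbeck processes*, arXiv:2610.08103.
- [La] M. Larsson, *Langevin dynamics along the zero set of real-analytic potentials*, arXiv:2608.09840.
- [LK] L. Lovász, R. Kannan, *Faster mixing via average conductance*, STOC 1999.
- [LV] L. Lovász, S. Vempala, *The geometry of logconcave functions and sampling algorithms*, Random Structures Algorithms 30 (2007).
- [PS] F. Pedrotti, J. Salez, *The local product condition implies cutoff*, arXiv:2607.05345.
- [Sa] J. Salez, *Cutoff for non-negatively curved diffusions*, arXiv:2501.01304.
- [St] E. M. Stein, *Topics in Harmonic Analysis Related to the Littlewood–Paley Theory*, Princeton University Press, 1970.
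- [Wa] S. Watanabe, *Algebraic Geometry and Statistical Learning Theory*, Cambridge University Press, 2009.
- [WZ] Y. Wang, L. Zhu, *An Eyring–Kramers formula for singular wells*, arXiv:2611.14603.
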